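# A short proof that intuitionistic cyclic proofs and inductive definitions are equivalent under arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berardi and Tatsuta proved that intuitionistic cyclic proofs and Martin-Löf's inductive definitions prove the same sequents when both systems contain Heyting arithmetic and stage-number predicates. We give a short, self-contained proof. Its combinatorial core is one lemma, proved by ordinary induction on an explicit formula. The proof needs no Ramsey-type theorem, no coding of sequences, and no annotation or normal form of cyclic proofs.

## 1. Introduction

Brotherston and Simpson [1] showed that proofs by induction can be turned into cyclic proofs, and conjectured the converse. The converse fails in general [2]. It holds for Peano arithmetic, by Simpson [3], and for classical inductive definitions over arithmetic, by Berardi and Tatsuta [4]. We reprove the intuitionistic version, which is the main theorem of [5] (see also [6]). The notation is explained in Section 2.

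**Theorem (Berardi–Tatsuta).** *Let $\Sigma=\{0,s,+,\times,<,N\}\cup\{\vec Q,\vec P,\vec P'\}$, and let $\Phi$ consist of the productions for $N$, $\vec P$ and $\vec P'$. Then $\mathbf{CLJID}^\omega+\mathbf{HA}+(\Sigma,\Phi)$ and $\mathbf{LJID}+\mathbf{HA}+(\Sigma,\Phi)$ prove the same sequents.*

### Previous proofs

The difficulty is to turn the global trace condition into ordinary induction. Two methods are known.

The first formalizes a substantial combinatorial argument in arithmetic. Simpson [3] and Das [7] work in subsystems of second-order arithmetic and apply conservativity results, and [4] uses an arithmetical Ramsey theorem. The intuitionistic proof [5] establishes a Kleene–Brouwer theorem in HA. It applies that theorem three times, together with coded Erdős trees, to obtain a Podelski–Rybalchenko theorem. It also passes through a larger signature, which a conservativity proof then removes.

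The second method, which goes back to Sprenger and Dam [8], unfolds the cyclic proof until induction hypotheses can be read off. Leigh and Wehr [9] do this through an intermediate stack-labelled calculus, for a cyclic arithmetic in which each trace follows a single variable. Grotenhuis and Otten [10] treat general traces. They unfold proofs into a "well-organized" form, whose existence rests on a construction of annotated reset proofs.

### What is new

The theorem is not new. The contribution is its proof, which has two simplifications.

1. The direct proof of Lemma 1 replaces all of Section 5 of [5], and makes the unfolding constructions of [9, 10] unnecessary for this theorem. The lemma applies to the cyclic proof as given. Checking its hypotheses takes only the pigeonhole principle on a periodic path.
2. Stages are expressed in the given signature, and each inference is checked separately. No staged copy of the proof and no conservativity argument is needed.

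From arithmetic we use only induction and the basic properties of $<$. No result of the papers above is assumed. We do not aim at the finer information that some of them provide, such as bounds on induction complexity [7, 9] or translations for non-linear orders [10].

Several ideas are borrowed. Stage numbers and path relations come from [4, 5]. Path relations are essentially the composite size-change graphs of [11], and their union is a transition invariant in the sense of [12]. Lemma 1 is an induction form of Dickson's lemma, whose use in termination proofs is known; see [13, §7.1] and, constructively, [14]. Its induction step is, classically, a case of Geser's observation that a transitive union of two well-founded relations is well-founded [15]. Section 6 is a variant of the argument in [1].

## 2. The two systems

**Productions.** The symbols $\vec Q$ are ordinary predicates, and $N,\vec P,\vec P'$ are inductive predicates. There are finitely many productions. Each has the form $B_1,\dots,B_h\Rightarrow R(t)$, where the $B_l$ are atoms and $R$ is inductive. We omit vector arrows on tuples of terms and variables.

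The productions for $N$ are $\Rightarrow N(0)$ and $N(z)\Rightarrow N(sz)$. Each production for a predicate $P$ of $\vec P$,
$$C,\ P_1(t_1),\dots,P_h(t_h)\ \Rightarrow\ P(t),$$
gives a production for its stage-number predicate $P'$, with fresh variables $v,v_1,\dots,v_h$:
$$C,\ v_1<v,\ P_1'(t_1,v_1),\ \dots,\ v_h<v,\ P_h'(t_h,v_h),\ N(v)\ \Rightarrow\ P'(t,v).$$
Here $C$ is a list of ordinary atoms. To cover both ways of treating a premise $N(u)$, we also allow $N$-atoms in $C$, and we allow $N$ to be one of the $\vec P$.

**Common rules.** Both systems have the rules of intuitionistic sequent calculus with equality, including weakening, cut, substitution (Subst) and rewriting by an equation in the antecedent (=L). Both have a right introduction rule for each production, and the axioms of arithmetic relativized to $N$. On $N$, the ordinary predicate $<$ has its usual definition: $m<n$ iff $m+sc=n$ for some $c$ in $N$.

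**The inductive system.** Write $T$ for $\mathbf{LJID}+\mathbf{HA}+(\Sigma,\Phi)$. A predicate *depends* on the predicates in the premises of its productions, and we close this relation reflexively and transitively. Let $\mathcal C$ be the class of predicates mutually dependent with $R$, and choose a formula $F_S$ for each $S\in\mathcal C$. For an atom $B$, let $B^F$ be $F_S(t)$ if $B$ is $S(t)$ with $S\in\mathcal C$, and let it be $B$ otherwise. The system $T$ has the rule
$$\frac{\Gamma,B_1^F,\dots,B_h^F\vdash F_S(t)\quad\text{for each production }B_1,\dots,B_h\Rightarrow S(t),\ S\in\mathcal C}{\Gamma,R(u)\vdash F_R(u)}\ (\mathrm{Ind}).$$

**The cyclic system.** This system has instead the rule
$$\frac{\Gamma,u=t,B_1,\dots,B_h\vdash\Delta\quad\text{for each production }B_1,\dots,B_h\Rightarrow R(t)}{\Gamma,R(u)\vdash\Delta}\ (\mathrm{Case}).$$
In both rules the variables of the productions are fresh.

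A *pre-proof* is a finite rooted graph of sequents in which each node is the conclusion of a rule and has an edge to each premise. This is the usual derivation tree with each bud identified with its companion. Conversely, such a graph gives a tree with buds if each branch is unfolded until a node repeats.

Along an edge, inductive atoms in the antecedent of the conclusion are *linked* to inductive atoms in the antecedent of the premise:

- In (Subst) with substitution $\theta$, the atom $A\theta$ is linked to $A$.
- In (=L), an atom is linked to its rewritten versions.
- In every other rule, an atom occurring in both antecedents is linked to itself.
- In (Case), $R(u)$ is also linked to each inductive $B_l$. These links are *progressing*.

A *trace* along a path is a chain of links. A pre-proof is a *cyclic proof* if it satisfies the *global trace condition*: every infinite path has a tail carrying a trace with infinitely many progressing links.

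A trace that reaches an $N$-atom consists of $N$-atoms from then on. Since the condition concerns only tails, it remains true if we **delete all links from other atoms to $N$-atoms**, and we do so. Accordingly, call an inductive premise of a production *tracked*, unless it is an $N$-atom in a production for a predicate other than $N$. Progressing links now lead only to tracked premises.

**Numbers.** The letters $a,b,c,m,n$ range over $N$, and $w,x,y$ range over tuples from $N$ of a fixed length. Quantifiers on these letters are relativized to $N$. When they occur free, their membership in $N$ is assumed. Tuples are just lists of variables.

The rule (Ind) for $N$ gives ordinary induction for all formulas of $\Sigma$. Apart from this, we use only the following elementary theorems of HA, where $m\le n$ means $m<n\lor m=n$:

> **(O)** On $N$, the relation $<$ is irreflexive and transitive, and $m<n\lor m=n\lor n<m$. Moreover $0\le n$, $\ n<sn$, and $m<n\to sm\le n$.

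## 3. The induction lemma

Let $\prec$ be a relation on $N^d$ defined by a formula. A formula $F$ is *$\prec$-progressive* if
$$\forall x\,\bigl(\forall y\,(y\prec x\to F(y))\to F(x)\bigr).$$
We say that $T$ *proves $\prec$-induction* if, for every formula $F$, possibly with parameters, $T$ proves that if $F$ is $\prec$-progressive then $\forall x\,F(x)$.

**Lemma 1.** *Let $\ell\le d$. Suppose $T$ proves that $\prec$ is transitive and that*
$$y\prec x\ \to\ y_1<x_1\lor\dots\lor y_\ell<x_\ell .$$
*Then $T$ proves $\prec$-induction.*

*Proof.* We use induction on $\ell$, outside $T$. If $\ell=0$, then $\prec$ is provably empty and the claim is trivial. If $\ell>0$, put
$$y\prec' x\ :\equiv\ y\prec x\ \land\ x_\ell\le y_\ell .$$
This relation is transitive and satisfies the hypothesis for $\ell-1$. So $T$ proves $\prec'$-induction.

Now reason in $T$, and let $F$ be $\prec$-progressive. We prove, by ordinary induction on $c$, the formula
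$$K(c)\ :\equiv\ \forall x\,\bigl(\forall y\,(y\prec x\land c\le y_\ell\to F(y))\to F(x)\bigr).$$
This suffices: taking $c=x_\ell$ shows that $F$ is $\prec'$-progressive, and so $F$ holds everywhere.

$K(0)$ holds because $F$ is $\prec$-progressive. Assume $K(c)$. To prove $K(sc)$, fix $x$ such that
$$\forall y\,(y\prec x\land sc\le y_\ell\to F(y)).\tag{1}$$
We need $F(x)$. By $K(c)$, it suffices to prove, for all $y$,
$$G(y)\ :\equiv\ \bigl(y\prec x\land c\le y_\ell\to F(y)\bigr).$$
We do this by $\prec'$-induction. Suppose that $y\prec x$, that $c\le y_\ell$, and that $G(w)$ holds for all $w\prec' y$.

- If $c<y_\ell$, then $F(y)$ holds by (1).
- If $c=y_\ell$, consider any $w\prec y$ with $c\le w_\ell$. Then $w\prec' y$, and $w\prec x$ by transitivity, so $G(w)$ gives $F(w)$. Hence $K(c)$, applied to $y$, gives $F(y)$. ∎

## 4. Stages

For each inductive atom $A$ we define a formula $A[n]$ of $\Sigma$, read "$n$ is a stage of $A$":
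$$N(u)[n]:\equiv (u=n),\qquad P(u)[n]:\equiv P'(u,n)\ \ (P\ne N),\qquad P'(u,v)[n]:\equiv (v=n).$$
This definition commutes with substitution in the arguments of the atom.

**Lemma 2.** *$T$ proves the following.*

*(a) $A\to\exists n\,A[n]$, for each inductive atom $A$.*

*(b) If $R(u)$ holds and has stage $n$, then for some production $B_1,\dots,B_h\Rightarrow R(t)$ and some values of its variables, $u=t$, every $B_l$ holds, and every tracked $B_l$ has a stage less than $n$.*

*Proof.* We use (Ind) in its familiar simultaneous form. To prove $R(z)\to E_R(z)$ for all inductive $R$, it suffices to prove $E$ of the conclusion of each production, assuming its premises and $E$ of its inductive premises. This form follows by applying (Ind) with the formulas $R\land E_R$ to each class of mutually dependent predicates, lowest classes first. Taking $E_R$ to be true for the predicates not under consideration, we obtain three facts.

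1. *Inversion:* if $R(u)$, then $u=t$ and $B_1,\dots,B_h$ hold for some production for $R$ and some values of its variables. In the induction step, the production at hand is the witness. In particular, $P'(u,v)\to N(v)$.
2. $P'(u,v)\to P(u)$. In the induction step, apply the unprimed production.
3. $P(u)\to\exists n\,P'(u,n)$. In the induction step, choose $n$ above the numbers obtained for the premises, and apply the primed production.

Part (a) is immediate for $N$. It is fact 3 for $P$, and follows from fact 1 for $P'$.

Part (b) for $N$ is inversion together with $m<sm$. In the other two cases the hypothesis gives an atom $P'(u,n)$. Inverting it yields a primed production with $u=t$ and $n=v$ whose premises all hold. By fact 1 each $v_l$ is in $N$. By fact 2 the premises of the unprimed production hold too. Finally, $v_l<n$, and $v_l$ is a stage of $P_l'(t_l,v_l)$ and, if $P_l\neq N$, of $P_l(t_l)$. This covers the tracked premises of both productions. ∎

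## 5. From cyclic proofs to inductive proofs

Fix a cyclic proof with nodes $0,\dots,r$ and root $0$. Let $\Gamma_i\vdash\Delta_i$ be the sequent at node $i$, where an empty $\Delta_i$ is read as $\bot$. Let $A_{i,1},\dots,A_{i,k_i}$ be the inductive atoms in $\Gamma_i$, and put $k=\max_i k_i$. In this section $w,x,y$ are $k$-tuples of variables that do not occur in the cyclic proof. Define
$$F_i(x)\ :\equiv\ \forall z\,\Bigl(\bigwedge\Gamma_i\land\bigwedge_{p\le k_i}A_{i,p}[x_p]\ \to\ \Delta_i\Bigr),$$
where $z$ lists the free variables of the sequent. Thus $F_i(x)$ says that the sequent holds whenever its atoms have stages $x$.

For a finite path $\pi:i\to j$ with at least one edge, let $D_\pi(x,y)$ be the conjunction of the following inequalities:

- $y_q\le x_p$, whenever some trace along $\pi$ leads from $A_{i,p}$ to $A_{j,q}$;
- $y_q<x_p$, whenever some such trace contains a progressing link.

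The next lemma treats a single inference, and the one after it treats a cycle.

**Lemma 3.** *For each node $i$, $T$ proves $H_i(x)\to F_i(x)$, where*
$$H_i(x)\ :\equiv\ \bigwedge_{\text{edges }e:i\to j}\forall y\,\bigl(D_e(x,y)\to F_j(y)\bigr).$$

*Proof.* Let $\Xi$ consist of $H_i(x)$, the formulas $A_{i,p}[x_p]$, and $N(x_1),\dots,N(x_k)$. It suffices to derive $\Xi,\Gamma_i\vdash\Delta_i$. Under the assumptions $\Xi$ we have the following principle.

> $(*)$ Let $e:i\to j$ be an edge and $\theta$ a substitution. Suppose that $\Gamma_j\theta$ holds. Suppose also that, for each link from $A_{i,p}$ to $A_{j,q}$ along $e$, the atom $A_{j,q}\theta$ has a stage $\le x_p$, and a stage $<x_p$ if the link is progressing. Then $\Delta_j\theta$ holds.

To see this, let $y_q$ be the least of the stages supplied by the finitely many links into $A_{j,q}$. If there is no such link, let $y_q$ be any stage of $A_{j,q}\theta$, using Lemma 2(a). For $q>k_j$ put $y_q=0$. Then $D_e(x,y)$ holds, so $H_i(x)$ gives $F_j(y)$. Instantiating $z$ by $z\theta$ gives $\Delta_j\theta$.

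Now consider the rule at node $i$. Except in the first case, we use $(*)$ with the identity substitution.

*(Subst).* Here $\Gamma_i=\Gamma_j\theta$ and $\Delta_i=\Delta_j\theta$. For each link, $A_{j,q}\theta$ is $A_{i,p}$, which has stage $x_p$. Apply $(*)$.

*(=L).* Assume $\Gamma_i$. By its principal equation, $\Gamma_j$ holds, $\Delta_j$ implies $\Delta_i$, and linked atoms have the same stages. Apply $(*)$.

*(Case).* Assume $\Gamma_i$, and apply Lemma 2(b) to the principal atom $A_{i,p}$ and its stage $x_p$. This gives one case for each premise $j$, with the fresh variables of that premise as witnesses. In that case $\Gamma_j$ holds, and the target of each progressing link has a stage $<x_p$. All other links join identical atoms. So $(*)$ gives $\Delta_j$, which is $\Delta_i$.

*Any other rule.* All links join identical atoms, so $(*)$ gives $\Xi,\Gamma_j\vdash\Delta_j$ for each premise $j$. Apply the same rule, which is a rule of $T$, with $\Xi$ as additional side formulas. Eigenvariable conditions are preserved, since each free variable of $\Xi$ belongs to $x$ or is free in $\Gamma_i$. For an axiom, use weakening. ∎

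**Lemma 4.** *For each path $\pi:i\to i$ with at least one edge, $T$ proves*
$$D_\pi(x,y)\ \to\ y_1<x_1\lor\dots\lor y_k<x_k .$$

*Proof.* By the global trace condition, a tail of the path $\pi\pi\pi\cdots$ carries a trace with infinitely many progressing links. This trace visits some atom of $\Gamma_i$ at the start of infinitely many copies of $\pi$. Choose two of these visits with a progressing link between them. We obtain indices $p_0,p_1,\dots,p_h=p_0$ such that $D_\pi(x,y)$ contains $y_{p_{l+1}}\le x_{p_l}$ for each $l<h$, and contains the strict inequality for at least one $l$.

Now reason in $T$, assuming $D_\pi(x,y)$. By trichotomy, either $y_q<x_q$ for some $q$, or $x_q\le y_q$ for all $q$. In the second case
$$x_{p_{l+1}}\le y_{p_{l+1}}\le x_{p_l}\qquad(l<h),$$
with at least one strict inequality. This gives $x_{p_0}<x_{p_0}$, a contradiction. ∎

**Proof that $T$ proves $\Gamma_0\vdash\Delta_0$.** Represent node $i$ by the pair of numerals $\langle i\rangle=(i,\,r-i)$. Any change of node then decreases one of the two coordinates. On $N^{k+2}$ define
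$$(a',b',y)\prec(a,b,x)\ :\equiv\ \bigvee_{i,j,\ \pi:i\to j}\bigl((a,b)=\langle i\rangle\land(a',b')=\langle j\rangle\land D_\pi(x,y)\bigr),$$
where $\pi$ ranges over finite paths with at least one edge. Each $D_\pi$ is determined by a subset of $2k^2$ possible inequalities. So there are only finitely many different disjuncts, and $\prec$ is a formula.

$T$ proves both hypotheses of Lemma 1, with $\ell=d=k+2$.

- *Transitivity.* Distinct numerals are provably distinct, so we need only consider paths $\pi,\rho$ such that $\rho$ starts where $\pi$ ends. A trace along $\pi\rho$ splits into a trace along $\pi$ and a trace along $\rho$, and any progressing link lies in one of them. Hence $D_\pi(x,y)\land D_\rho(y,w)\to D_{\pi\rho}(x,w)$.
- *Some coordinate decreases.* For a disjunct with $i\ne j$, we have $j<i$ or $r-j<r-i$. For a disjunct with $i=j$, use Lemma 4.

So $T$ proves $\prec$-induction. We apply it to
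$$F(a,b,x)\ :\equiv\ \bigwedge_{i\le r}\bigl((a,b)=\langle i\rangle\to F_i(x)\bigr).$$
Suppose that $F$ holds at all $\prec$-predecessors of $(a,b,x)$, and that $(a,b)=\langle i\rangle$. If $e:i\to j$ is an edge and $D_e(x,y)$ holds, then $(\langle j\rangle,y)\prec(a,b,x)$, so $F_j(y)$ holds. This proves $H_i(x)$, and Lemma 3 gives $F_i(x)$. Thus $F$ is $\prec$-progressive, and so it holds everywhere.

In particular, $T$ proves $\forall x\,F_0(x)$. By Lemma 2(a), $\Gamma_0$ implies that each of its inductive atoms has a stage. Hence $T$ proves $\Gamma_0\vdash\Delta_0$. ∎

## 6. From inductive proofs to cyclic proofs

We use induction on the proof in $T$. Only (Ind) needs attention, since the other rules belong to both systems. Take an instance of (Ind), written as in Section 2, whose premises have cyclic proofs.

For each $S\in\mathcal C$, introduce fresh variables $z_S$ and a node
$$J_S:\qquad \Gamma,S(z_S)\vdash F_S(z_S).$$
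The conclusion of (Ind) follows from $J_R$ by (Subst). Derive each $J_S$ by (Case), whose premises are the sequents
$$\Gamma,\ z_S=t,\ B_1,\dots,B_h\ \vdash\ F_S(z_S).$$
In such a premise, cut on $B_l^F$ for every $B_l$ whose predicate $U$ lies in $\mathcal C$. The cut formula is proved by weakening from $\Gamma,B_l\vdash B_l^F$, which follows from the node $J_U$ by (Subst). The sequent remaining after these cuts follows from the corresponding premise of (Ind) by weakening and (=L).

This defines a finite pre-proof. An infinite path in it either enters one of the given cyclic proofs and stays there, or visits the nodes $J_S$ infinitely often. In the first case it has the required trace by hypothesis. In the second case the atoms $S(z_S),B_l,U(z_U),\dots$ form a trace that progresses at every (Case). So the global trace condition holds. This completes the proof of the Theorem. ∎

## 7. Remarks

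**Only the order is needed.** Addition and multiplication served only to define $<$ and prove (O). The same proof therefore works if the arithmetical axioms of both systems are replaced by any axioms from which the inductive system proves (O).

**Classical logic.** Sections 3–5 apply unchanged to classical sequents if $\Delta_i$ is read as a disjunction. They thus also give the translation from cyclic to inductive proofs in the classical theorem of [4].
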